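\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Optimal localization and uniqueness of the front in a non-Lipschitz reaction-diffusion Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we classify the bounded self-similar solutions of $u_t-u_{xx}=u|u|^{p-1}$, $0<p<1$, with zero initial data, and settle two questions of Meyer and Needham. The front profile is unique up to sign, and each localized profile oscillates with amplitude asymptotic to a multiple of $e^{-\eta^2/(2(3+p))}$, which differs from the formally predicted rate. We then remove the assumption of self-similarity. In every dimension, no non-trivial bounded solution decays at a faster Gaussian rate, even along a sequence of balls, when time is measured from the moment at which the solution leaves zero. In one dimension, every spatially inhomogeneous solution with at most one change of sign at each time is, up to sign and translation, the self-similar front.
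\end{abstract}

\section{Introduction}

In this paper, we are concerned with the Cauchy problem
\begin{align}
\label{i1} u_t-u_{xx}&=u|u|^{p-1} \quad\text{on }\R\times(0,T],\\
\label{i2} u&=0 \quad\text{on }\R\times\{0\},
\end{align}
where $0<p<1$ and $T>0$. We call it [CP]; its solutions are always bounded and classical. Meyer and Needham \cite{MN} constructed solutions of the form $t^{1/(1-p)}w(\eta)$, $\eta=x/\sqrt t$, of two kinds: a two-parameter family of localized solutions, and at least one odd front. They asked whether the odd front is unique, and whether the amplitude $|\eta|^{-1-2/(1-p)}e^{-\eta^2/4}$, which they obtained for the localized profiles by formal averaging, can be justified. We answer both questions, and extend both answers to solutions which are not assumed to be self-similar.

Our first main result concerns localization. The amplitude of every localized profile is in fact asymptotic to a multiple of $e^{-\eta^2/(2(3+p))}$, and we also determine its phase (Theorem \ref{asym}). This rate is extremal among all solutions. If $u$ is any bounded solution of $u_t-\Delta u=u|u|^{p-1}$ on $\R^n\times(0,T]$, with no condition on its sign, symmetry or initial data, and $u(\cdot,t_0)\not\equiv0$ for some $t_0<T$, then
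\begin{equation}\label{main}
\liminf_{|x_0|\to\infty}\ \frac{1}{|x_0|^2}\log\sup_{|x-x_0|<r}|u(x,T)|\ \geq\ -\frac{1}{2(3+p)(T-t_0)}\qquad\forall r>0
\end{equation}
(Theorem \ref{lower}). Our second main result concerns fronts. We determine all bounded profiles, and find exactly one front up to sign (Theorems \ref{homo} and \ref{hetero}). Up to translation in $x$ and $t$, and sign, this front is the only spatially inhomogeneous solution to [CP] which changes sign at most once at each time (Theorem \ref{rigid}).

Non-negative solutions to [CP] are spatially homogeneous, by the work of Aguirre and Escobedo \cite{AE}. For the two-signed localized profiles, the bound proved in \cite{MN}, by a method of Haraux and Weissler \cite{HW}, is $O(|\eta|^{-2/(1-p)+\epsilon})$ for each $\epsilon>0$. Clark and Meyer \cite{CM} subsequently constructed radial profiles in $\R^n$, and proved well-posedness of their initial value problem, algebraic decay and oscillation. We know of no stronger results on these profiles.

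For linear parabolic equations with bounded coefficients, restrictions on Gaussian decay at a fixed time go back to a question of Landis and Oleinik; see \cite{EKPV} and \cite{Ng}. These do not apply here, since the potential $|u|^{p-1}$ is unbounded where $u$ is small. Qualitative unique continuation for sublinear equations was established in \cite{SW} and \cite{Ru} in the elliptic case, and in \cite{BM} and \cite{AB} in the parabolic case. Our proof of \eqref{main} starts from the weighted energy of Giga and Kohn \cite{GK} and a frequency function of the kind used by Poon \cite{Po}. The new ingredient, which yields the optimal constant, is a differential inequality for a corrected energy, in which the Gaussian weight has diffusivity $(3+p)/(2(1+p))$ in place of $1$ (Proposition \ref{key}).

The paper is arranged as follows. In Section 2 we study the profile equation on a half-line. In Section 3 we identify all homoclinic connections, find their asymptotic form and prove \eqref{main}. In Section 4 we identify all heteroclinic connections and prove uniqueness of the front for [CP]. Section 5 contains closing comments.

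\section{Self-Similar Structure}

Throughout, $c$ and $C$ denote positive constants which may change from line to line, and
\[ k=\frac1{1-p},\qquad \kappa=(1-p)^k,\qquad \nu=\frac{1-p}{2(1+p)}, \]
\[ f(w)=w|w|^{p-1},\qquad g(w)=f(w)-kw,\qquad G(w)=\frac{|w|^{1+p}}{1+p}-\frac k2w^2 . \]
The odd function $g=G'$ is positive on $(0,\kappa)$ and negative on $(\kappa,\infty)$, so the maximum of $G$ is $c^*=G(\pm\kappa)=\kappa^2/(2(1+p))$. Every solution to [CP] satisfies
\begin{equation}\label{apriori} |u(x,t)|\le\kappa t^k \end{equation}
(see \cite[Lemma 2.1]{CM}). The function $t^kw((x-x_0)/\sqrt t)$ solves [CP] precisely when $w$ is a bounded solution of
\begin{equation}\label{ode} w''+\tfrac12\eta w'+g(w)=0\qquad\forall\eta\in\R . \end{equation}
As in \cite{MN}, we call $(\alpha,\beta)=(w(0),w'(0))$ the \emph{zero-value} of $w$, and use the energy
\begin{equation}\label{energy} V=\tfrac12(w')^2+G(w),\qquad V'=-\tfrac12\eta(w')^2 . \end{equation}
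Equation \eqref{ode} is invariant under $w\mapsto-w$ and under $\eta\mapsto-\eta$. Where $y=w'\neq0$, we may take $w$ as the independent variable, and then
\begin{equation}\label{hodo} \frac{d\eta}{dw}=\frac1y,\qquad \frac{dy}{dw}=-\frac\eta2-\frac{g(w)}y . \end{equation}
We begin with well-posedness (compare \cite[Section 3]{CM}).

\begin{lem}\label{wp}
The value of $(w,w')$ at any one point determines a unique solution of \eqref{ode} on $\R$, which depends continuously on that value in $C^1_{\rm loc}(\R)$.
\end{lem}

\begin{proof}
Global existence follows from Peano's theorem, since $g$ has linear growth. Local uniqueness is standard where $w\ne0$. Where $w'\neq0$ it follows from \eqref{hodo}, whose right side is continuous, and locally Lipschitz in $(\eta,y)$. Near $(w,w')=(0,0)$, $V$ is positive definite and $|V'|\le|\eta|V$, so a solution which meets this point stays there. Uniqueness implies continuous dependence \cite[Chapter II, Theorem 3.2]{Ha}.
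\end{proof}

We shall use the following consequences of the integrating factor $e^{\eta^2/4}$. Let $z'+\frac12\eta z=\psi$ for large $\eta$. If $\psi$ is bounded, or if $z\geq0$ and $\psi$ is bounded above, then $z=O(\eta^{-1})$. If $\psi\to\psi_\infty$, then $\eta z\to2\psi_\infty$. If $\psi=\psi_\infty+O(\eta^{-1})$, then $\eta z=2\psi_\infty+O(\eta^{-1})$. Taking $z=w'$, we see that a solution of \eqref{ode} which is bounded on $[0,\infty)$ has $w'\to0$, and that a finite limit $w(\infty)$ must be a zero of $g$.

\begin{lem}\label{escape}
Let $w$ be a non-constant solution of \eqref{ode} with $w(\eta_0)\ge\kappa$ and $w'(\eta_0)\ge0$. Then $w'>0$ on $(\eta_0,\infty)$, and $w\sim A\eta^{2k}$ as $\eta\to\infty$ for some $A>0$.
\end{lem}

\begin{proof}
By Lemma \ref{wp}, one of the two inequalities is strict. Since $(e^{\eta^2/4}w')'=-e^{\eta^2/4}g(w)$ is positive when $w>\kappa$, we have $w'>0$ on $(\eta_0,\infty)$, and hence $w\to\infty$. The function $z=w'/w>0$ satisfies
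\[ z'+\tfrac12\eta z=k-w^{p-1}-z^2 . \]
This gives first $z=O(\eta^{-1})$, and then $\eta z\to2k$. Thus $w\ge\eta^k$ for large $\eta$, so that the right side is $k+O(\eta^{-1})$. Therefore $z=2k/\eta+O(\eta^{-2})$, and an integration completes the proof.
\end{proof}

\noindent Next, we have a comparison property.

\begin{lem}\label{comp}
For $i=1,2$, let $w_i$ solve \eqref{ode} with $w_i'>0$ on $[\bar\eta_i,\infty)$ and $w_i(\infty)=\kappa$. If
\[ w_1(\bar\eta_1)=w_2(\bar\eta_2),\qquad \bar\eta_1\le\bar\eta_2,\qquad w_1'(\bar\eta_1)\ge w_2'(\bar\eta_2), \]
then both inequalities are equalities.
\end{lem}

\begin{proof}
Let $\alpha=w_i(\bar\eta_i)$, and let $(\eta_i(w),y_i(w))$, $\alpha\le w<\kappa$, be the corresponding solutions of \eqref{hodo}. The differences $X_1=\eta_2-\eta_1$ and $X_2=y_1-y_2$ satisfy
\[ \frac{dX_1}{dw}=\frac{X_2}{y_1y_2},\qquad \frac{dX_2}{dw}=\frac{X_1}2+\frac{g(w)}{y_1y_2}X_2 . \]
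This linear system has positive off-diagonal coefficients, and $X_1,X_2\ge0$ at $w=\alpha$. Unless both vanish there, both are positive on $(\alpha,\kappa)$. Then $X_2$ is positive and increasing near $w=\kappa$, where $g>0$. This is impossible, since $y_1,y_2\to0$ as $w\to\kappa$.
\end{proof}

\noindent We can now describe the behaviour of solutions as $\eta\to\infty$.

\begin{prop}\label{thresh}
There is a continuous function $B:(-\kappa,\kappa)\to(0,\infty)$, with $\frac12B(\alpha)^2+G(\alpha)>c^*$, such that the solution with zero-value $(\alpha,\beta)$, $|\alpha|<\kappa$, satisfies
\[ w(\infty)=\begin{cases} +\infty, & \beta>B(\alpha),\\ \kappa, & \beta=B(\alpha),\\ 0, & -B(-\alpha)<\beta<B(\alpha),\\ -\kappa, & \beta=-B(-\alpha),\\ -\infty, & \beta<-B(-\alpha). \end{cases} \]
When $\beta=B(\alpha)$, we have $w'>0$ on $[0,\infty)$.
\end{prop}

\begin{proof}
If $|w|$ reaches $\kappa$ at a first point $\eta>0$, then $w(\infty)=\pm\infty$ by Lemma \ref{escape}. Otherwise $w'\to0$ and $V$ decreases to a limit, so $G(w)$ converges. As $G$ is even and strictly increasing on $[0,\kappa]$, it follows that $w$ converges, necessarily to $0$ or $\pm\kappa$.

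Suppose that $w(\infty)\in\{\kappa,+\infty\}$, and let $\eta_1\in(0,\infty]$ be the first point at which $w=\kappa$. By \eqref{energy} and Lemma \ref{wp}, $V$ is strictly decreasing on $[0,\infty)$, so $V>c^*$ on $[0,\eta_1)$. Hence $w'$ does not vanish there, and so is positive. In particular, $\beta>0$ and $\frac12\beta^2+G(\alpha)>c^*$. By symmetry, a negative limit requires $\beta<0$ and the same inequality for the energy.

It follows that $w(\infty)=0$ for small $|\beta|$, and that $w(\infty)\in\{0,\kappa,+\infty\}$ for $\beta>0$. For large $\beta$ the limit is $+\infty$, since $|w|\le\kappa$ on $[0,1]$ would give $w'\ge\beta e^{-1/4}-\max_{[-\kappa,\kappa]}|g|$ there, a contradiction. Now $w(\infty)=+\infty$ if and only if $w>\kappa$ at some $\eta>0$, whilst $w(\infty)=0$ if and only if $|w|<\kappa$ and $V<c^*$ at some $\eta>0$. Both conditions are open in $(\alpha,\beta)$. By connectedness, as in the shooting argument of \cite{MN}, some $\beta=B(\alpha)>0$ gives $w(\infty)=\kappa$, and this value is unique by Lemma \ref{comp}. Connectedness of $(0,B(\alpha))$ and of $(B(\alpha),\infty)$ identifies the limit on each, and openness gives the continuity of $B$. The case $\beta<0$ follows by symmetry.
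\end{proof}

We denote by $\Phi$ the solution with zero-value $(0,B(0))$. It is odd, with $\Phi'>0$ and $\Phi(\pm\infty)=\pm\kappa$. Set $Y(\alpha)=\Phi'(\Phi^{-1}(\alpha))$, which is even in $\alpha$. For $0<\alpha<\kappa$ we have $\Phi^{-1}(-\alpha)<0<\Phi^{-1}(\alpha)$. Applying Lemma \ref{comp} to $\Phi$ and the solutions with zero-values $(\pm\alpha,B(\pm\alpha))$, we obtain
\begin{equation}\label{order} B(\alpha)<Y(\alpha)<B(-\alpha)\qquad\forall\alpha\in(0,\kappa). \end{equation}

\section{Homoclinic Connections}

In this section we determine the homoclinic connections on $(0,0)$ and their rate of decay, and then show that this rate is extremal for the partial differential equation.

\subsection{Classification}

\begin{thm}\label{homo}
Apart from the constants $\pm\kappa$, a solution of \eqref{ode} is bounded if and only if its zero-value satisfies $|\alpha|<\kappa$ and $|\beta|\le B(|\alpha|)$. Moreover, $(w,w')\to(0,0)$ as $|\eta|\to\infty$ if and only if
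\begin{equation}\label{lens} |\alpha|<\kappa,\qquad|\beta|<B(|\alpha|). \end{equation}
\end{thm}

\begin{proof}
A non-constant solution with $|\alpha|\ge\kappa$ is unbounded, by Lemma \ref{escape} and symmetry. For $|\alpha|<\kappa$, apply Proposition \ref{thresh} to $w(\eta)$ and to $w(-\eta)$, whose zero-value is $(\alpha,-\beta)$. The result follows since $\min\{B(\alpha),B(-\alpha)\}=B(|\alpha|)$, by \eqref{order}.
\end{proof}

The homoclinic connections in \cite{MN} have $|\alpha|<\kappa$ and $\frac12\beta^2+G(\alpha)\le c^*$. By Proposition \ref{thresh}, the range \eqref{lens} is strictly larger for every $\alpha$.

\subsection{The Exact Rate of Decay}

In order to include radial profiles in $\R^n$, $n\geq1$, we consider
\begin{equation}\label{rad} w''+b(\eta)w'+g(w)=0\quad\forall\eta>0,\qquad b(\eta)=\frac\eta2+\frac{n-1}\eta . \end{equation}
Let $W$ be the periodic solution of $W''+f(W)=0$ with $W(0)=1$ and $W'(0)=0$, so that $|W|^{1+p}+\frac{1+p}2(W')^2=1$.

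\begin{thm}\label{asym}
Let $w\not\equiv0$ solve \eqref{rad}, with $(w,w')\to(0,0)$ as $\eta\to\infty$. Then there exist $A>0$ and $\phi_0\in\R$ such that, with
\[ a(\eta)=A\,\eta^{-\frac{2(n-1)}{3+p}}\exp\Big(-\frac{\eta^2}{2(3+p)}\Big),\qquad \varepsilon=a^{\frac{1-p}2},\qquad \Theta(\eta)=\phi_0+\int_1^\eta\frac{ds}{\varepsilon(s)}, \]
we have, as $\eta\to\infty$,
\[ w=a\,\big(W(\Theta)+O(\eta\varepsilon)\big),\qquad w'=a^{\frac{1+p}2}\big(W'(\Theta)+O(\eta\varepsilon)\big). \]
\end{thm}

\begin{proof}
Here $V'=-b(w')^2$, and as in Lemma \ref{wp}, $(w,w')$ never vanishes. We take $\eta$ large throughout. Then $G(w)\ge c|w|^{1+p}$, and so
\begin{equation}\label{small} V>0,\qquad |ww'|\le CV^{1+\nu},\qquad w^2\le CV^{1+2\nu}. \end{equation}
Put $\gamma=2/(3+p)$ and $\theta=(1+p)\gamma$, so that $(1-\gamma)(w')^2+\gamma wg(w)=\theta V-\frac\gamma2w^2$. For a function $q(\eta)$ to be chosen, let
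\[ E=V+\gamma bww'+\tfrac12qw^2 . \]
It follows from \eqref{rad} that
\begin{equation}\label{Eid} E'=-\theta bV+(q+\gamma b'-\gamma b^2)ww'+\tfrac12(q'+\gamma b)w^2 . \end{equation}

First take $q=\gamma b^2$. Then
\[ E=G(w)+\tfrac{1-\gamma}2(w')^2+\tfrac\gamma2(w'+bw)^2\ge(1-\gamma)V, \]
and since $V\to0$, \eqref{small} and \eqref{Eid} give $E'\le-\frac12\theta bV$. Thus $E$ is bounded, and hence so is $\eta w$. Consequently $\eta^2w^2\le C|\eta w|^{1+p}$, whence $E\le C\eta^{1+p}V$ and $E'\le-c\eta^{-p}E$. Therefore
\begin{equation}\label{stretch} V\le C\exp(-c\eta^{1-p}). \end{equation}

Next take $q=\gamma(1-\theta)b^2-\gamma b'$. By \eqref{small} and \eqref{stretch} we have $E/V\to1$, whilst \eqref{Eid} becomes $E'+\theta bE=O(\eta^3w^2)$. Thus
\[ (\log E)'=-\theta b+O(\eta^3V^{2\nu}). \]
The error is integrable by \eqref{stretch}, so $(1+p)E\sim a^{1+p}$ for some $A>0$. Hence $V^\nu=O(\varepsilon)$, and integrating the error over $(\eta,\infty)$ gives
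\begin{equation}\label{Easym} (1+p)E=a^{1+p}\big(1+O(\eta^2\varepsilon^2)\big). \end{equation}

To find the phase, write $w=\rho W(\phi)$ and $w'=\rho^{(1+p)/2}W'(\phi)$ with $\rho>0$. This map is a $C^1$ covering of the punctured plane, with Jacobian $-\rho^{(1+p)/2}$. So $\rho$ and $\phi$ may be taken to be $C^1$ functions of $\eta$, and \eqref{rad} gives
\begin{equation}\label{phase} \phi'=\rho^{-\frac{1-p}2}+bWW'-k\rho^{\frac{1-p}2}W^2, \end{equation}
with $W$ and $W'$ evaluated at $\phi$. Moreover,
\[ \rho^{1+p}=(1+p)\big(V+\tfrac k2w^2\big)=(1+p)E-\theta b\rho^{\frac{3+p}2}WW'+O(\eta^2\rho^2). \]
With \eqref{Easym}, this gives first $\rho/a=1+O(\eta\varepsilon)$, and then
\[ (\rho/a)^{1+p}=1-\theta b\varepsilon WW'+O(\eta^2\varepsilon^2). \]
Raising this to the power $-\nu$ and substituting into \eqref{phase}, we obtain
\[ \phi'=\varepsilon^{-1}+(1+\nu\theta)bWW'+O(\eta^2\varepsilon). \]
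In particular $\varepsilon\phi'=1+O(\eta\varepsilon)$, so that $bWW'=\big(\frac12b\varepsilon W(\phi)^2\big)'+O(\eta^2\varepsilon)$. An integration now gives $\phi=\Theta+O(\eta\varepsilon)$ for a suitable $\phi_0$. Since $W$ and $W'$ are Lipschitz, the result follows.
\end{proof}

With $n=1$, Theorem \ref{asym} applies at both ends of every homoclinic connection. As $2(3+p)>4$, none of them has the amplitude predicted in \cite[Section 3.2]{MN}.

\subsection{Optimal Localization of Solutions to [CP]}

In this subsection, a \emph{bounded solution} is a bounded classical solution of
\begin{equation}\label{pde} u_t-\Delta u=f(u)\quad\text{on }\R^n\times(0,T], \end{equation}
with no initial condition imposed. Since $f$ is H\"older continuous, interior parabolic estimates show that $u$, $\nabla u$, $D^2u$ and $u_t$ are bounded and uniformly H\"older continuous on $\R^n\times[\delta,T]$ for each $\delta>0$.

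For $x_0\in\R^n$, $t\in(0,T]$ and $s>0$, we set
\[ U(y)=s^{-k}u(x_0+\sqrt s\,y,t),\qquad h=\tfrac14|y|^2,\qquad \av{\psi}=(4\pi)^{-n/2}\int_{\R^n}\psi\,e^{-h}\,dy . \]
The operators $\cD=\frac12y\cdot\nabla$ and $\cL=\Delta-\cD$ satisfy
\begin{equation}\label{parts} \av{\psi\,\cL\chi}=-\av{\nabla\psi\cdot\nabla\chi},\qquad \av{\cD\psi}=\av{(h-\tfrac n2)\psi}, \end{equation}
together with $\cD h=h$ and $\cL h=\frac n2-h$. We introduce the following functions of $(x_0,t,s)$:
\[ M=\av{U^2},\qquad P=\av{|U|^{1+p}},\qquad Q=\av{|\nabla U|^2},\qquad I=\av{hU^2}, \]
\[ J=(1+2\nu)P+kM-Q,\qquad Z=J-\omega I,\qquad\text{where }\ \omega=\frac{\nu}{1+p}. \]
Note that $1+2\nu=2/(1+p)$, so that $2\omega=\nu(1+2\nu)$. The quantity $-\frac12J$ is the analogue for \eqref{pde} of the energy in \cite{GK}. Splitting the integrals at $|y|=r/\sqrt s$ shows that, at $t=T$ and for $s\le1$,
\begin{equation}\label{tail} \max\{M,J\}\le Cs^{-2k}\Big(\sup_{|x-x_0|<r}|u(x,T)|^{1+p}+e^{-r^2/(8s)}\Big), \end{equation}
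with $C$ independent of $x_0$ and $s$.

With $x_0$ fixed, a \emph{$\sigma$-line} is a segment in the $(t,s)$ plane on which $ds/dt=-(1+\sigma)$. We parametrize it by $\xi$, where $d\xi=dt/s$, and denote $d/d\xi$ by a dot. On a $\sigma$-line,
\begin{equation}\label{flow} \dot U=\cL U+kU+f(U)+\sigma(kU-\cD U). \end{equation}
Applying \eqref{parts} to difference quotients gives $\dot Q=-2\av{\dot U\cL U}$, so no third derivatives of $u$ are needed. Hence
\begin{equation}\label{Jdot} \dot J=2\av{\dot U(\cL U+kU+f(U))}=2\av{\dot U^2}+2\sigma\av{\dot U\,\cD U}-2\sigma k\av{U\dot U}. \end{equation}
We need only the values $\sigma=0$ and $\sigma=\nu$, and begin with the former.

\begin{lem}\label{freq}
On a $0$-line, $\dot J=2\av{\dot U^2}$ and $\dot M=2(J-2\nu P)$. Where $M>0$, the ratios $N=-J/M$ and $K=P/M$ satisfy
\begin{equation}\label{Ndot} -\dot M/M=2(N+2\nu K),\qquad \dot N\le-4\nu K(N+2\nu K). \end{equation}
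\end{lem}

\begin{proof}
The identities follow from \eqref{parts}--\eqref{Jdot}. With $X=N+2\nu K=-\av{U\dot U}/M$, the Cauchy--Schwarz inequality gives $\dot J\ge2MX^2$. Thus $\dot N\le-2X^2+2NX=-4\nu KX$, as required.
\end{proof}

The next lemma is a unique continuation statement of the type proved in \cite{BM} and \cite{AB}. We include a proof of the form which we need.

\begin{lem}\label{uc}
If a bounded solution vanishes on a ball at time $t\in(0,T]$, then it vanishes on $\R^n\times(0,t]$.
\end{lem}

\begin{proof}
We may take $t=T$. Let $x_0$ be the centre of the ball, and suppose that $u(\cdot,t_0)\not\equiv0$ for some $t_0<T$. For small $\epsilon>0$, consider the $0$-line $s=\epsilon+T-t$, $t_0\le t\le T$, whose $\xi$-length is $\Xi=\log(1/\epsilon)+O(1)$. All constants below are independent of $\epsilon$. At $t=t_0$ we have $M\ge c$ and $|N|\le C$. At $t=T$ we have $M,J\le Ce^{-c/\epsilon}$, by \eqref{tail}.

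Let $t_1$ be the first time at which $J\ge0$, with $t_1=T$ if there is none. Since $\dot J=2\av{\dot U^2}$,
\[ M(t_1)^{1/2}\le M(T)^{1/2}+\big(\tfrac12\Xi\max\{J(T),0\}\big)^{1/2}\le Ce^{-c/\epsilon}. \]
On $[t_0,t_1)$ we have $J<0$, so that $M>0$, $N>0$ and $\dot N\le-8\nu^2K^2$. Hence $N\le C$ and $\int K^2d\xi\le C$ on this interval. The first relation in \eqref{Ndot} then gives $M(t_1)\ge M(t_0)e^{-C(1+\Xi)}\ge c\epsilon^C$. This is a contradiction for small $\epsilon$.
\end{proof}

\noindent We next show that $J$ is positive wherever the solution is small.

\begin{lem}\label{pos}
Let $u$ be a bounded solution, let $\mathcal K\subset(0,T]\times(0,\infty)$ be compact, and let $L>0$. There exists $\epsilon>0$ such that, for all $x_0\in\R^n$ and $(t,s)\in\mathcal K$,
\[ 0<M\le\epsilon\quad\Longrightarrow\quad P\ge LM\ \text{ and }\ J>0 . \]
\end{lem}

\begin{proof}
Choose $\delta>0$ so that the $0$-lines from $(t-\delta,s+\delta)$ to $(t,s)$, for $(t,s)\in\mathcal K$, lie in a compact subset of $(0,T]\times(0,\infty)$. On these lines $|U|,|\nabla U|\le\Lambda$, with $\Lambda$ independent of $x_0$. Where $M>0$, put $\ell=1+\log(\Lambda^2/M)\ge1$. We claim that
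\begin{equation}\label{Kl} K\ge c\,\ell^m,\qquad m=\tfrac12(1-p). \end{equation}
Indeed, $|U|\ge\frac12|U(y)|$ on the ball of radius $|U(y)|/(2\Lambda)\le\frac12$ about any point $y$. Thus $M\ge c|U(y)|^{n+2}e^{-|y|^2/2}$, and so
\[ |U(y)|\le Ce^{-\ell/(2n+4)}\le C\ell^{-1/2}\qquad\text{when }|y|^2\le\ell . \]
On the other hand, integrating the divergence of $e^{-h}|U|^{2+p}y/\sqrt{1+|y|^2}$ gives
\[ \Big\langle\frac{|y|^2}{\sqrt{1+|y|^2}}\,|U|^{2+p}\Big\rangle\le CP . \]
Using the latter bound where $|y|^2>\ell$, we obtain $\av{|U|^{2+p}}\le C\ell^{-1/2}P$. H\"older's inequality $M\le P^p\av{|U|^{2+p}}^{1-p}$ now proves \eqref{Kl}, and with it the first conclusion.

Suppose that $M>0$ and $J\le0$ at $(t,s)\in\mathcal K$, and let $\ell_1$ be the value of $\ell$ there. By Lemma \ref{freq}, we have $J\le0$, $M>0$ and $\dot\ell>0$ on the whole of the $0$-line ending at $(t,s)$. Also $\dot N\le-2\nu K\dot\ell$, so \eqref{Kl} gives $N\ge c\int_\ell^{\ell_1}\lambda^md\lambda$. Since $m<\frac12$ and $1\le\ell\le\ell_1$,
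\[ \ell^m\ge\ell_1^m-\tfrac12(\ell_1-\ell),\qquad \int_\ell^{\ell_1}\lambda^md\lambda\ge\tfrac23\ell_1^m(\ell_1-\ell). \]
Therefore $\dot\ell=2(N+2\nu K)\ge c\,\ell_1^m(1+\ell_1-\ell)$, and the $\xi$-length of the line is at most $C\ell_1^{-m}\log\ell_1$. This length equals $\log(1+\delta/s)$, which is bounded below on $\mathcal K$. Hence $\ell_1\le C$, which is the second conclusion.
\end{proof}

\noindent We now come to the inequality which determines the constant in \eqref{main}.

\begin{prop}\label{key}
There exist $C_0,C_1>0$, depending only on $n$ and $p$, such that on every $\nu$-line,
\[ \dot Z+C_0Z\ge\tfrac32\av{\dot U^2}+\omega^2\av{h^2U^2}+P-C_1M . \]
\end{prop}

\begin{proof}
We write $\simeq$ for equality up to a linear combination of $M$, $I$ and $\av{U\dot U}$ whose coefficients depend only on $n$ and $p$. Let
\[ P_1=\av{h|U|^{1+p}},\qquad Q_1=\av{h|\nabla U|^2},\qquad Q_2=\av{(\cD U)^2}, \]
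and observe that $Q_2\le Q_1$. We multiply \eqref{flow}, with $\sigma=\nu$, in turn by $U$, $2hU$ and $2\cD U$, and use \eqref{parts}. The first multiplier gives
\begin{equation}\label{m1} P\simeq Q,\qquad\text{and hence}\qquad Z\simeq2\nu P . \end{equation}
For the second, we have $2\av{hU\cL U}=\av{U^2\cL h}-2Q_1\simeq-2Q_1$ and $2\av{hU\cD U}\simeq\av{h^2U^2}$, so that
\begin{equation}\label{m2} \dot I\simeq2(P_1-Q_1)-\nu\av{h^2U^2}. \end{equation}
For the third, we have $\av{U\cD U}\simeq0$ and
\begin{align*}
2\av{\cL U\,\cD U}&=-Q-\av{\cD|\nabla U|^2}=-Q_1+(\tfrac n2-1)Q,\\
2\av{f(U)\,\cD U}&=(1+2\nu)(P_1-\tfrac n2P).
\end{align*}
With \eqref{m1}, these give
\begin{equation}\label{m3} 2\av{\dot U\,\cD U}\simeq(1+2\nu)P_1-Q_1-2\nu Q_2-(1+n\nu)P . \end{equation}
We now combine \eqref{Jdot}, \eqref{m2} and \eqref{m3}. Since $2\omega=\nu(1+2\nu)$, the terms in $P_1$ cancel, leaving
\[ \dot Z\simeq2\av{\dot U^2}+2\nu^2(Q_1-Q_2)+\omega\nu\av{h^2U^2}-\nu(1+n\nu)P . \]
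Choose $C_0$ so that $2\nu C_0=1+\nu(1+n\nu)$. Then, by \eqref{m1},
\[ \dot Z+C_0Z\ge2\av{\dot U^2}+\omega\nu\av{h^2U^2}+P-C\big(M+I+|\av{U\dot U}|\big). \]
Finally, $I^2\le M\av{h^2U^2}$, $\av{U\dot U}^2\le M\av{\dot U^2}$ and $\omega\nu>\omega^2$, so the result follows from Young's inequality.
\end{proof}

\noindent We can now establish our first main result.

\begin{thm}\label{lower}
Let $n\ge1$ and $0<p<1$, and let $u$ be a bounded solution of \eqref{pde} with $u(\cdot,t_0)\not\equiv0$ for some $t_0\in(0,T)$. Then, for every $r>0$,
\[ \liminf_{|x_0|\to\infty}\ \frac{1}{|x_0|^2}\log\sup_{|x-x_0|<r}|u(x,T)|\ \geq\ -\frac{1}{2(3+p)(T-t_0)} . \]
\end{thm}

\begin{proof}
Suppose that $\Gamma>0$, that $R_j=|x_j|\to\infty$, and that
\begin{equation}\label{hyp} \sup_{|x-x_j|<r}|u(x,T)|\le e^{-\Gamma R_j^2}. \end{equation}
We must show that $2(3+p)(T-t_0)\Gamma\le1$. By the interior estimates, the translates $u(x_j+\cdot\,,\cdot)$ are precompact in $C^{2,1}_{\rm loc}(\R^n\times(0,T])$. Each limit is a bounded solution which vanishes on a ball at time $T$, and so is zero by Lemma \ref{uc}. Hence $M(x_j,t,s)\to0$, uniformly for $(t,s)$ in compact subsets of $(0,T]\times(0,\infty)$. Lemma \ref{uc} and continuity also give
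\begin{equation}\label{seed} \int_{|x|<1}u(x,t)^2dx\ge c\qquad\forall t\in[t_0,T]. \end{equation}

Fix $0<\delta<\frac13(T-t_0)$. We take $x_0=x_j$, with $j$ large, and follow the path
\[ s(t)=\begin{cases} R_j^{-3}+\delta+(1+\nu)(T-\delta-t), & t_0\le t\le T-\delta,\\ R_j^{-3}+T-t, & T-\delta\le t\le T, \end{cases} \]
which consists of a $\nu$-line followed by a $0$-line. Constants may depend on $\delta$, but not on $j$. The $\nu$-lines lie in a fixed compact set, and $M>0$ on them by \eqref{seed}. So Lemma \ref{pos} gives, on these lines,
\[ J>0,\qquad P-C_1M\ge L_jM,\qquad\text{where }L_j\to\infty . \]

We first show that $Z$ quickly becomes non-negative. Put $\zeta=Z/M$ and $X=\av{U\dot U}/M$. By Proposition \ref{key} and the Cauchy--Schwarz inequality,
\[ \dot\zeta\ge-C_0\zeta+\tfrac32X^2-2\zeta X+(\omega I/M)^2+L_j . \]
Here $\frac32X^2-2\zeta X\ge-\frac23\zeta^2$. When $\zeta\le0$, the inequality $J>0$ gives $\omega I/M\ge|\zeta|$, and therefore
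\[ \dot\zeta\ge\tfrac13\zeta^2+L_j . \]
Thus $\zeta\le0$ cannot hold throughout a $\xi$-interval of length greater than $\frac\pi2(3/L_j)^{1/2}$. For large $j$, it follows that $Z\ge0$ at some time in $[t_0,t_0+\delta]$.

Proposition \ref{key} also gives $\dot Z+C_0Z\ge M$ on the $\nu$-line, whose $\xi$-length is bounded. Integrating from the time just found, and using \eqref{seed}, we obtain
\[ Z\big|_{t=T-\delta}\ \ge\ c\min_{t_0+\delta\le t\le t_0+2\delta}M\ \ge\ c\exp\Big(-\frac{(R_j+1)^2}{4(1+\nu)(T-t_0-3\delta)}\Big). \]
Now $J\ge Z$, and $J$ is non-decreasing on the $0$-line, so the same lower bound holds for $J$ at $t=T$. There $s=R_j^{-3}$, and so \eqref{tail} and \eqref{hyp} give
\[ J\big|_{t=T}\le CR_j^{6k}\big(e^{-(1+p)\Gamma R_j^2}+e^{-r^2R_j^3/8}\big). \]
Letting $j\to\infty$ and then $\delta\to0$, we conclude that $4(1+\nu)(1+p)(T-t_0)\Gamma\le1$. Since $4(1+\nu)(1+p)=2(3+p)$, the proof is complete.
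\end{proof}

For a non-trivial solution to [CP], or to its analogue in $\R^n$, we define the \emph{waiting time} $\tau\in[0,T)$ to be the largest time such that $u$ vanishes identically for $t\le\tau$.

\begin{cor}\label{opt}
Let $u$ be a non-trivial solution to [CP] in $\R^n$, with waiting time $\tau$. Then, for all $t\in(\tau,T]$ and $r>0$,
\[ \liminf_{|x_0|\to\infty}\ \frac{1}{|x_0|^2}\log\sup_{|x-x_0|<r}|u(x,t)|\ \geq\ -\frac{1}{2(3+p)(t-\tau)} . \]
For every $n$ and $p$ there are solutions for which equality holds at all times. When $n=1$, these include every non-trivial localized self-similar solution.
\end{cor}

\begin{proof}
For the inequality, let $t_0\downarrow\tau$ in Theorem \ref{lower}. By \cite[Section 3]{CM}, for each $\alpha\in(0,\kappa)$ equation \eqref{rad} has a solution with $w(0)=\alpha$, $w'(0)=0$ and $(w,w')\to(0,0)$, and then $t^kw(|x|/\sqrt t)$ solves [CP] in $\R^n$ with $\tau=0$. Theorem \ref{asym} applies to these profiles, and to the non-zero profiles given by \eqref{lens}. Since $\Theta'\to\infty$, every sufficiently distant interval of fixed length contains a point at which $W(\Theta)=1$, and equality follows.
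\end{proof}

\section{Heteroclinic Connections}

In this section we determine the heteroclinic connections for \eqref{ode}, and then characterize the front among all solutions to [CP].

\subsection{Uniqueness}

\begin{thm}\label{hetero}
The only solution of \eqref{ode} with $w(\pm\infty)=\pm\kappa$ is $\Phi$, and
\[ \frac{\kappa^2}{1+p}<\Phi'(0)^2\le\frac{\kappa^2}{1+p}+\frac{\kappa^2}2 . \]
For each $\alpha\in(0,\kappa)$, the solution with zero-value $(\alpha,B(\alpha))$ has $w(-\infty)=0$ and $w(\infty)=\kappa$. Up to the symmetries $w\mapsto-w$ and $\eta\mapsto-\eta$, these solutions and $\Phi$ are the only bounded solutions which are neither constant nor homoclinic to $(0,0)$.
\end{thm}

\begin{proof}
By Theorem \ref{homo} and symmetry, we need only consider the zero-values $(\alpha,B(\alpha))$ with $0\le\alpha<\kappa$. The case $\alpha=0$ gives $\Phi$. When $\alpha>0$, the function $w(-\eta)$ has zero-value $(\alpha,-B(\alpha))$, and $-B(\alpha)>-B(-\alpha)$ by \eqref{order}. Hence $w(-\infty)=0$, by Proposition \ref{thresh}. Finally, $\Phi$ is concave on $[0,\infty)$ by \eqref{ode}, so $\eta\Phi'\le\Phi$ there, and \eqref{energy} gives
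\[ 0<\Phi'(0)^2-2c^*=\int_0^\infty\eta(\Phi')^2d\eta\le\int_0^\infty\Phi\Phi'\,d\eta=\tfrac12\kappa^2 .\qedhere \]
\end{proof}

\subsection{Front Solutions to [CP]}

The usual comparison principle fails for \eqref{i1}, but uniformly strict inequalities are preserved because $f$ is increasing. We apply this with barriers made from unbounded solutions of \eqref{ode}.

For $\alpha\in(0,\kappa)$, let $w$ be the solution with zero-value $(-\alpha,Y(\alpha))$. By \eqref{order} and Proposition \ref{thresh}, we have $w(\infty)=0$ and $w(-\infty)=-\infty$. By Theorem \ref{asym}, $w'$ has a first positive zero $\eta_\alpha$, at which $g(w)=-w''\ge0$. We define
\[ \Psi_\alpha(\eta)=w(\min\{\eta,\eta_\alpha\}). \]
This function is $C^1$ and piecewise $C^2$, with $\Psi_\alpha''+\frac12\eta\Psi_\alpha'+g(\Psi_\alpha)\ge0$ for $\eta\neq\eta_\alpha$. By Lemma \ref{escape}, there exist $A_\alpha,C_\alpha>0$ such that
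\begin{equation}\label{grow} \Psi_\alpha(\eta)\le C_\alpha-A_\alpha\max\{-\eta,0\}^{2k}\qquad\forall\eta\in\R . \end{equation}
Since $(-\alpha,Y(\alpha))\to(0,\Phi'(0))$ as $\alpha\to0$, and $\Phi'>0$, Lemma \ref{wp} shows that
\begin{equation}\label{conv} \eta_\alpha\to\infty\quad\text{and}\quad\Psi_\alpha\to\Phi\text{ locally uniformly, as }\alpha\to0 . \end{equation}
We define $\lambda_\alpha>0$ by $A_\alpha(\lambda_\alpha/2)^{2k}=2\kappa$.

\begin{lem}\label{barrier}
Let $0<t_1<T$, and let $u$ be bounded and continuous on $\R\times[t_1,T]$, and solve \eqref{i1} for $t>t_1$. Suppose that $u(\cdot,t_1)\ge-\kappa t_1^k$ on $\R$, and that $u(\cdot,t_1)>0$ on a bounded interval $(x_1,x_2)$. Then, with $D(x)=\min\{x-x_1,x_2-x\}$,
\[ u(x,t)\ge(t-t_1)^k\,\Psi_\alpha\Big(\frac{D(x)-\lambda_\alpha\sqrt{t_1}}{\sqrt{t-t_1}}\Big)\qquad\forall x\in\R, \]
for each $t\in(t_1,T]$ such that $\lambda_\alpha\sqrt{t_1}+\eta_\alpha\sqrt{t-t_1}<\frac12(x_2-x_1)$.
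\end{lem}

\begin{proof}
Fix such a time $t_2$. On $\R\times[t_1,t_2]$, let $\underline u$ be the right side of the inequality with $t-t_1$ replaced by $t-t_1+\epsilon$. For small $\epsilon>0$, $\underline u$ is independent of $x$ near $x=\frac12(x_1+x_2)$. Thus it is $C^1$, with $\underline u_{xx}$ locally bounded, and $\underline u_t-\underline u_{xx}\le f(\underline u)$ almost everywhere. By \eqref{grow}, $\underline u\to-\infty$ as $|x|\to\infty$ uniformly in $t$, and
\[ \underline u(x,t_1)\le C_\alpha\epsilon^k-A_\alpha\max\{\lambda_\alpha\sqrt{t_1}-D(x),0\}^{2k}. \]
Where $D\le\frac12\lambda_\alpha\sqrt{t_1}$, this is at most $C_\alpha\epsilon^k-2\kappa t_1^k$. The remaining points lie in a compact subset of $(x_1,x_2)$, on which $u(\cdot,t_1)$ has a positive minimum. So, for small $\epsilon$, the function $v=u-\underline u$ has a positive minimum $v_0$ at $t=t_1$.

Suppose that $v$ vanishes somewhere, for the first time at $t=t_*\le t_2$. Then $v_t-v_{xx}\ge f(u)-f(\underline u)\ge0$ almost everywhere for $t\le t_*$, and the weak maximum principle on a large rectangle gives $v\ge v_0$ at $t=t_*$. This is a contradiction. Hence $v>0$, and we let $\epsilon\to0$.
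\end{proof}

\noindent We conclude with our second main result.

\begin{thm}\label{rigid}
Let $u$ be a non-trivial solution to [CP] with waiting time $\tau$. Suppose that either
\begin{enumerate}
\item[(i)] $u(\cdot,t)$ changes sign at most once for each $t\in(\tau,T]$, or
\item[(ii)] $u(\cdot,t_j)$ has at most one zero, for some sequence $t_j\downarrow\tau$.
\end{enumerate}
Then, on $\R\times(\tau,T]$, either $u=\pm\kappa(t-\tau)^k$, or there exists $x_0\in\R$ such that
\[ u(x,t)=\pm(t-\tau)^k\,\Phi\Big(\frac{x-x_0}{\sqrt{t-\tau}}\Big). \]
\end{thm}

\begin{proof}
After a translation in time we may take $\tau=0$, and then \eqref{apriori} holds in the new time variable.

We first show that (i) implies (ii). Suppose that $u(\bar x,t)=0$ with $t>0$, and that $u(\cdot,t)$ has one sign near $\bar x$, say $u(\cdot,t)\ge0$. By Lemma \ref{uc}, $u(\cdot,t)$ vanishes on no interval, so it is positive at two points $x_1<\bar x<x_2$. This persists at slightly earlier times, at which (i) forces $u\ge0$ on $[x_1,x_2]$. There $u_t-u_{xx}\ge0$, and the strong maximum principle gives $u(\bar x,t)>0$, a contradiction. So $u(\cdot,t)$ takes both signs near each of its zeros, and by (i) it has at most one zero.

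Next, suppose that $u(\cdot,t_j)>0$ on $(z_j,\infty)$, where $t_j\downarrow0$ and $z_j\to z\in[-\infty,\infty)$. Fix $x_1>z$, and apply Lemma \ref{barrier} from time $t_j$, with $j$ large. Letting in turn $x_2\to\infty$, $j\to\infty$, $\alpha\to0$ and $x_1\downarrow z$, and using \eqref{conv}, we obtain
\begin{equation}\label{oneside} u(x,t)\ge t^k\Phi\Big(\frac{x-z}{\sqrt t}\Big)\qquad\forall(x,t)\in\R\times(0,T], \end{equation}
where the right side is $\kappa t^k$ if $z=-\infty$. Corresponding statements follow from the symmetries $u\mapsto-u$ and $x\mapsto-x$.

Now assume (ii). Let $z_j$ be the zero of $u(\cdot,t_j)$, with $z_j=0$ if there is none. Along a subsequence, $z_j\to z\in[-\infty,\infty]$, and the signs of $u(\cdot,t_j)$ on either side of $z_j$ do not depend on $j$. There are three cases.

If $z$ is infinite, then \eqref{oneside} and \eqref{apriori} give $u=\pm\kappa t^k$.

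If $z$ is finite and the two signs differ, we may suppose that the sign on the right is positive. Then both \eqref{oneside} and $-u\ge t^k\Phi((z-x)/\sqrt t)$ hold. Since $\Phi$ is odd, $u=t^k\Phi((x-z)/\sqrt t)$.

If $z$ is finite and the two signs agree, we may suppose that they are positive. Then $u\ge t^k\Phi(|x-z|/\sqrt t)$, and so $u>0$ for $t>0$ by the strong maximum principle. Hence \eqref{oneside} also holds with $z=-\infty$, and $u=\kappa t^k$.
\end{proof}

\begin{rmk}\label{many}
The hypothesis of Theorem \ref{rigid} cannot be replaced by the condition that $u\to\pm\kappa t^k$ as $x\to\pm\infty$. Let $\chi$ be a continuous function with $|\chi|\le1$ and with the sign of $x(x^2-1)$, and let $t_j\downarrow0$. Approximation of $f$ by Lipschitz functions of smaller modulus gives solutions $u_j$ of \eqref{i1} for $t>t_j$, with $u_j(\cdot,t_j)=\kappa t_j^k\chi$ and $|u_j|\le\kappa t^k$. A subsequence converges to a solution $u$ to [CP]. Applying Lemma \ref{barrier} to $\pm u_j$ in each of the four intervals on which $\chi\neq0$, we find that $u$ has the stated limits, but changes sign at least three times for small $t>0$.
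\end{rmk}

\section{Discussion}

The exponent in Theorem \ref{asym} has a simple interpretation. The damping in \eqref{ode} contracts areas in the phase plane by the factor $e^{-\eta^2/4}$, and an orbit of $w''+f(w)=0$ with amplitude $a$ encloses an area proportional to $a^{(3+p)/2}$. It is this area, rather than the amplitude, which decays like $e^{-\eta^2/4}$.

Two further questions are suggested by these results. The first is how large the $o(|x_0|^2)$ correction to the exponent in Corollary \ref{opt} can be; translates of the self-similar solutions show that it can be of order $|x_0|$. The second is to describe the solutions to [CP] which have infinitely many changes of sign and are not self-similar.

\end{document}
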